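# Exact decay laws for transverse spin helices in the weakly interacting Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of a transverse spin helix in the spin-1/2 XXZ chain is known exactly in the free-fermion and Ising limits. Here we solve it in an interacting regime, where the anisotropy Δ and cos Q are both small and have an arbitrary ratio (Q is the wavevector). We prove that the contrast converges to that of a self-consistent XY chain, which we solve by a Lax pair. At Q = π/2 the contrast is the Lorentzian 1/[1+(Δt/2)²]. For every other ratio the limiting contrast decays exponentially, at a rate given in closed form. The rate is singular at cos Q = 2Δ. It vanishes as the cube of the detuning from the phantom condition cos Q = Δ, where the short-time expansion suggests a linear cusp.

## I. Introduction

The anisotropic Heisenberg chain is a basic model of quantum magnetism, and the Bethe ansatz gives its spectrum. Its real-time dynamics is much less understood. The transverse magnetization is especially difficult: it obeys no conservation law and is nonlocal in Jordan–Wigner fermions.

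Ultracold atoms measure this observable directly. Jepsen *et al.* [1] prepared transverse helices and followed their contrast c(t). Their short-time expansion gives a rate proportional to |Δ − cos Q|. The zero of this rate is an exact eigenstate, the phantom helix [2], and the same expression has been used as a fit function to measure Δ [3].

For Δ = 0, Popkov, Zhang, Göhmann and Klümper [4] expressed c(t) as a determinant and extracted its decay rate numerically. For Δ ≠ 0 there are an approximate scaling relation [5], large-spin expansions [6], and tensor-network simulations [5–7]. To our knowledge, no exact decay law is known in which interactions compete with spin exchange.

In this paper, we obtain such a law near Δ = 0, Q = π/2. The closest earlier method is the pre-relaxation theory of Bertini and Fagotti [8]. Under stated assumptions, they mapped weakly interacting XYZ chains to mean-field models on times of order 1/Δ. We prove such a mapping for the helix, including its nonlocal order parameter, and then solve the resulting equations. The results contain all orders in Δt.

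## II. Model and methods

We set ħ = J_xy = a = 1 and study the infinite chain

$$H_{XXZ}=\sum_j\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right).$$

Initially, spin j points along (cos Qj, sin Qj, 0), with 0 ≤ Q ≤ π. We write

$$g=\cos Q,\qquad \lambda=|g|+|\Delta|.$$

Untwisting the helix [1,5] gives the x-polarized product state and the Hamiltonian

$$H=H_0+\frac14\sum_j\left[g(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})+\Delta\sigma^z_j\sigma^z_{j+1}\right],\tag{1}$$

$$H_0=\frac{\sin Q}{4}\sum_j(\sigma^y_j\sigma^x_{j+1}-\sigma^x_j\sigma^y_{j+1}).$$

The contrast is $c(t)=\langle\sigma^x_0(t)\rangle$. We compare it with the contrast $c_{\rm MF}(t)$ of the same initial state under

$$H_{\rm MF}(t)=\frac14\sum_j\left(J_x\sigma^x_j\sigma^x_{j+1}+J_y\sigma^y_j\sigma^y_{j+1}\right),\qquad J_x=g-\Delta y,\quad J_y=g-\Delta x.\tag{2}$$

Here $x(t)=\langle\sigma^x_j\sigma^x_{j+1}\rangle$ and $y(t)=\langle\sigma^y_j\sigma^y_{j+1}\rangle$ are evaluated self-consistently. The function $c_{\rm MF}$ depends only on gt and Δt, and is even in t.

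## III. Results

### A. Self-consistent XY model

**Theorem 1.** *For every τ < ∞,*

$$\lim_{\lambda\to0}\ \sup_{0\le t\le\tau/\lambda}|c(t)-c_{\rm MF}(t)|=0,$$

*uniformly in the ratio of g and Δ. The same holds for every local observable.*

This does not follow from the accuracy of mean-field theory for local fermion operators. The neglected interaction can create domain walls at density λ²t, and they travel a distance t. A number of order one can therefore cross a given spin by the time 1/λ, each reversing its sign. Appendix A shows that these walls travel in tight pairs, so their signs cancel.

### B. The helix with Q = π/2

For g = 0, Eq. (2) is solved by y = J_x = 0. The propagator is $\exp(-\frac{i\alpha}{2}\sum_j\sigma^y_j\sigma^y_{j+1})$, with $\dot\alpha=J_y/2$. Both $\sigma^x_0$ and $\sigma^x_0\sigma^x_1$ anticommute with exactly two bonds, which gives $c_{\rm MF}=x=\cos^2\alpha$. Thus $\dot\alpha=-(\Delta/2)\cos^2\alpha$ and tan α = −Δt/2. We obtain

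$$c_{\rm MF}(t)=\frac{1}{1+(\Delta t/2)^2}.\tag{3}$$

The t² term agrees with Ref. [1]. The approximate scaling relation of Ref. [5] omits $H_0$ and gives cos²(Δt/2) at this wavevector. As Δ → 0, it overestimates the half-decay rate by a factor 4/π.

### C. Arbitrary ratio of Δ and cos Q

Let $\mathcal H_+$ be the space of square-integrable ℂ²-valued functions of $\zeta=e^{ip}$ that contain only nonnegative powers of ζ. Define

$$s_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathcal L_0=\frac12\begin{pmatrix}0&\Delta+(g-\Delta)/\zeta\\ g&0\end{pmatrix}.$$

**Theorem 2.** *For all t, $c_{\rm MF}(t)$ is the product of the singular values of $s_0$ compressed to the subspace $e^{it\mathcal L_0}\mathcal H_+$. For g ≠ 0 it is positive, and $-t^{-1}\ln c_{\rm MF}(t)\to\gamma$ as t → ∞. With r = Δ/g and $\kappa=\sqrt{r/(1-r)}$,*

$$\gamma=\frac{|g|}{\pi}\times\begin{cases}\sqrt{1-r}\,\left[\dfrac{2\operatorname{artanh}\kappa}{\kappa}+\ln(1-2r)\right],& r<\frac12,\\[3mm] \dfrac{\left|(3r-1)\ln r-(2r-1)\ln(2r-1)\right|}{\sqrt r},& r\ge\frac12.\end{cases}\tag{4}$$

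For r < 0, read artanh κ/κ as arctan|κ|/|κ|. The proof is in Appendices B and C.

At Δ = 0, Eq. (2) is exact for all Q, and γ = 2|cos Q|/π. This is the numerical value 8|cos Q|/π of Ref. [4], whose Hamiltonian is four times ours.

At r = 1/2 the two branches meet at $\gamma=|g|\ln2/(\pi\sqrt2)$, with a logarithmically infinite slope. This marks a dynamical transition: the frequency band of Eq. (C1) is gapless for r < 1/2 and gapped for r > 1/2.

For |g| ≪ |Δ|, we find $\gamma\simeq\pi^{-1}\sqrt{|g\Delta|}\,\ln|\Delta/g|$. The rate thus has a second zero at Q = π/2, where the decay becomes algebraic.

### D. Near the phantom condition

**Theorem 3.** *As Δ/g → 1,*

$$\sup_{t\ge0}\left|c_{\rm MF}(t)-\exp\left(-\frac{|\Delta-\cos Q|^3}{2\pi\cos^2Q}\,t\right)\right|\to0.\tag{5}$$

With δ = r − 1, the density of excited pairs is of order δ², and their members separate with a velocity of order |gδ|. This explains the cube.

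Because Eq. (5) is uniform in time, the cubic law also holds for rates defined by a fixed contrast threshold. It is symmetric in the detuning, unlike the behavior at large spin [6].

## IV. Conclusions

We have obtained the full relaxation curve of a transverse helix in an interacting scaling regime, together with its decay rate. The short-time expression |Δ − cos Q| misses the Lorentzian, the transition at cos Q = 2Δ, and the cubic minimum.

For the XXZ chain, the limit λ → 0 is taken before λt → ∞ or Δ/g → 1. We make no claim about infinite times at fixed Δ ≠ 0, and we give no rate of convergence in λ. Holes and chain ends are not included. The relevant wavevectors and anisotropies are accessible [3], but a test requires the background dephasing rate to be small compared with the predicted decay rate.

## Appendix A: Proof of the mean-field limit

We count excitations above the mean-field state, as is customary in derivations of mean-field equations [9].

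### 1. Fermion representation

Introduce Jordan–Wigner Majorana operators with

$$\sigma^x_j\sigma^x_{j+1}=-ib_ja_{j+1},\qquad \sigma^y_j\sigma^y_{j+1}=ia_jb_{j+1},\qquad \sigma^z_j=-ia_jb_j.$$

The fermion $d_j=(b_j+ia_{j+1})/2$ is a domain wall, since $\sigma^x_j\sigma^x_{j+1}=1-2d_j^\dagger d_j$. We have

$$H_0=\frac{i\sin Q}{4}\sum_j(a_ja_{j+1}+b_jb_{j+1})=\frac{i\sin Q}{2}\sum_j(d_j^\dagger d_{j+1}-\text{h.c.}).$$

It acts on a and b by the same real, translation-invariant propagator G. It therefore commutes with $H_{\rm MF}$ and with $N=\sum_jd_j^\dagger d_j$.

$H_{\rm MF}$ splits into two Majorana chains, $(b_{\rm even},a_{\rm odd})$ and $(b_{\rm odd},a_{\rm even})$. The only nonzero contractions within $\sigma^z_j\sigma^z_{j+1}=-(\sigma^x_j\sigma^x_{j+1})(\sigma^y_j\sigma^y_{j+1})$ are thus x and y. Up to a constant, $H-H_0-H_{\rm MF}$ is the interaction normal-ordered in the mean-field state.

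By the Lieb–Robinson bound [10], we may replace the chain in Eq. (1) by a ring of even length L ≃ ℓ/λ, with ℓ a large constant depending on τ. We drop errors exponentially small in 1/λ. Each sector of $\prod_j\sigma^z_j$ is the even Fock space of the $d_j$, with periodic or antiperiodic boundary conditions. The initial state projects onto the vacuum |0⟩ of each. Until the last step we work in one sector.

Let U(t) be the propagator of $H_{\rm MF}$, and set $\psi=U^\dagger e^{-iHt}|0\rangle$. Up to a phase,

$$i\dot\psi=(H_0+\lambda W)\psi,\qquad W=Y+Z,\qquad Y=F+F^\dagger.\tag{A1}$$

Here W is a translation-invariant sum of normal-ordered quartic monomials. F creates four walls, and every monomial in Z contains both a creator and an annihilator.

Since $|J_{x,y}|\le\lambda$ and λt ≤ τ, the coefficients of W and of $\lambda^{-1}\partial_tW$ decay exponentially with range, uniformly in λ. Below, C denotes constants depending only on τ.

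### 2. Resonant walls come in pairs

Fix K ≥ 1 and put T = 1/(Kλ). At fixed coefficients, define

$$A[u]=e^{iH_0u}Ae^{-iH_0u},\qquad \bar A=\frac1T\int_0^TA[u]\,du,\qquad B=\lambda\int_0^T\Big(1-\frac uT\Big)F[u]\,du.$$

The operator $\Lambda=B+B^\dagger$ satisfies

$$i[H_0,\Lambda]=\lambda(\bar Y-Y).\tag{A2}$$

Let $\mathcal P=\sigma^x_0\sigma^x_{L/2}$, the parity of the number of walls in half the ring.

**Lemma 1.** (i) $\|\bar F|0\rangle\|^2\le CK$ and $\|B|0\rangle\|^2\le C/K$.

(ii) At fixed K and uniformly in |u| ≤ τ/λ, we have $|\langle\phi,[\bar W[u],\mathcal P]\phi\rangle|\le o(1)\|(N+1)\phi\|^2$ as λ → 0.

*Proof.* Each part of W has a smooth Fourier kernel w(k) on $k_1+k_2+k_3+k_4=0$. Because G is real, free evolution multiplies every such kernel by $e^{iu\Omega}$. With a suitable sign convention for k,

$$\Omega=\sin Q\sum_{i=1}^4\sin k_i=4\sin Q\prod_{i=1}^3\sin\frac{q_i}{2},$$

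where $(q_1,q_2,q_3)=(k_2+k_3,\ k_1+k_3,\ k_1+k_2)$. Write $\alpha_i=|\sin(q_i/2)|$. For large ℓ, all evolved kernels are negligible at range L/8, so their norms per site may be computed on the infinite lattice.

(i) The kernel of F is antisymmetric, so $|w|\le C(\alpha_i+\alpha_j)$ for i ≠ j. On the region $\alpha_1\le\alpha_2\le\alpha_3$, integration over $q_1$ gives

$$\int|w|^2\min\{1,(T\Omega)^{-2}\}\,d^3q\le C\int_{\alpha_2\le\alpha_3}\frac{\alpha_2^2}{T\alpha_2\alpha_3}\,dq_2\,dq_3\le\frac CT.$$

The other orderings are identical. The multipliers defining $\bar F$ and KB are bounded by $C\min\{1,1/(T|\Omega|)\}$. Multiplying by L and using L/T ≤ CK proves (i).

(ii) A part of $\bar W[u]$ has the kernel

$$\Phi=e^{iu\Omega}\,\frac{e^{iT\Omega}-1}{iT\Omega}\,w.$$

Split it into $\Phi_i=\chi_i\Phi$, where $\chi_i=\tilde\alpha_i^{-1}/\sum_j\tilde\alpha_j^{-1}$ and $\tilde\alpha_i=\alpha_i+1/T$. Consider $\Phi_3$; the other two pieces are treated alike. Its norm per site obeys

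$$\|\Phi_3\|^2\le C\int|T\Omega|^{-1/2}d^3q\le CT^{-1/2}.$$

For j = 1, 2 we have $|\partial_{q_j}\chi_3|\le\chi_3/\tilde\alpha_j$. The Ω-derivative of the multiplier in Φ is at most $C_K\min\{T,1/|\Omega|\}$, where $C_K$ may depend on K. Hence

$$|\partial_{q_j}\Phi_3|\le\frac{C_K\chi_3}{\tilde\alpha_j}\le\frac{C_K}{\tilde\alpha_j+\tilde\alpha_3}.$$

In position space, multiplication by $x_1-x_2$ or $x_3-x_4$ is a derivative at fixed $q_3$. With $D=|x_1-x_2|+|x_3-x_4|$, this gives $\|D\Phi_3\|^2\le C_K\ln T$.

Conjugation by $\mathcal P$ changes only those monomials with an odd number of sites in the half ring. At fixed relative positions, at most 2D translates have this property. The squared ℓ² norm of the change of $\Phi_3$, summed over the whole ring, is therefore at most

$$8\|\Phi_3\|\,\|D\Phi_3\|\le C_KT^{-1/4}\sqrt{\ln T}\to0.$$

A normal-ordered quartic operator with kernel norm ε has expectation at most $C\varepsilon\|(N+1)\phi\|^2$. Since $\mathcal P$ commutes with N, (ii) follows. ∎

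### 3. Operator bounds

Write $A=\mathcal O(\varepsilon)$ if A changes N by a bounded amount and

$$|\langle\phi,A\phi'\rangle|\le C\varepsilon\,\|(N+1)^{1/2}\phi\|\,\|(N+1)^{1/2}\phi'\|.$$

Decomposing into sectors of fixed N then gives $\|A\phi\|\le C\varepsilon\|(N+1)\phi\|$. By Cauchy–Schwarz, $Z=\mathcal O(1)$.

**Lemma 2.** The operators B, $\lambda^{-1}\partial_tB$ and [Z,B] are $\mathcal O(K^{-1/2})$. Also $\bar F=\mathcal O(K^{1/2})$, and $[F^\dagger[u],B]$ is a scalar plus $\mathcal O(1/K)$.

*Proof.* Let $M_j$ and $M'_l$ be translates of two annihilation monomials of equal degree. Let m be a matrix of norm at most one. We claim that

$$\sum_{j,l}m_{jl}\,M_j[u]\,M'_l[u']^\dagger=\text{scalar}+\mathcal O(1).\tag{A3}$$

Wick's theorem replaces m by entrywise products of m with propagators, and these also have norm at most one. Each nonscalar term retains annihilators from $M_j$ on the right and creators from $M_l'^\dagger$ on the left. Cauchy–Schwarz and $\sum_j\|d_j[u]\phi\|^2=\langle\phi,N\phi\rangle$ prove the claim.

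Every term of $[F^\dagger[u],F[u']]$ contains a contraction, which plays the role of m. Since λT = 1/K, this proves the last assertion.

Next put $D_j^\dagger=[d_j,B]$. It is an integral, of total weight at most C/K, of terms $\sum_lG_{jl}(-u)M_l[u]^\dagger$ with cubic $M_l$. Odd monomials on disjoint sites anticommute, so $\|A\|^2\le\|\{A,A^\dagger\}\|$ gives $\|D_j\|\le C/K$.

Unitarity of G gives $\sum_jD_j^\dagger D_j=\mathcal O(K^{-2})$. Equation (A3) and Lemma 1 give

$$\sum_jD_jD_j^\dagger=4\|B|0\rangle\|^2+\mathcal O(K^{-2})=\mathcal O(1/K).$$

Thus $4B=[N,B]=\sum_jd_j^\dagger D_j^\dagger=\mathcal O(K^{-1/2})$.

Each term of [Z,B] is a monomial of Z with one d replaced by $D^\dagger$. It begins with a $d^\dagger$ and ends with a d or with $D^\dagger$, so Cauchy–Schwarz applies again. The arguments for $\partial_tB$ and $\bar F$ are the same as for B. ∎

### 4. The number of walls stays bounded

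Let $\Lambda'=i[\Lambda,N]$ and $\tilde N=N+1+\Lambda'$. By Eq. (A2),

$$\partial_t\tilde N+i[H_0+\lambda W,\tilde N]=i\lambda[\bar Y+Z,N]+i\lambda[W,\Lambda']+\partial_t\Lambda'.$$

The scalar part of $i[Y,\Lambda']$ is

$$8\operatorname{Re}\langle0|F^\dagger B|0\rangle=4\lambda T\,\|\bar F|0\rangle\|^2\le C.$$

By Lemma 2, the derivative of $\tilde N$ is therefore $\mathcal O(\lambda\sqrt K)$.

Choose one value of K so large that $\|\Lambda'\phi\|\le\frac12\|(N+1)\phi\|$. Grönwall's inequality for $\|\tilde N\psi\|$ then yields

$$\|(N+1)\psi(t)\|\le C,\qquad 0\le t\le\tau/\lambda.\tag{A4}$$

### 5. The parity stays positive

Now let K be arbitrary and put $\xi=e^{-i\Lambda}\psi$. Since $[N,\Lambda]=\mathcal O(1)$, the unitaries $e^{iz\Lambda}$ with |z| ≤ 1 change $\|(N+1)\phi\|$ by at most a constant factor. Thus ξ obeys Eq. (A4), and $\|\xi-\psi\|\le CK^{-1/2}$.

Taylor's formula and Eq. (A2) give the Hamiltonian of ξ:

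$$H_0+\lambda(\bar Y+Z)+\int_0^1e^{-iz\Lambda}\Big(\partial_t\Lambda-i\lambda[\Lambda,(1-z)\bar Y+zY+Z]\Big)e^{iz\Lambda}\,dz.$$

We absorb the scalar part of the integral into a phase. By Lemma 2, the rest has norm at most $C\lambda K^{-1/2}$ on ξ.

Fix t and set $\eta(u)=e^{iH_0(u-t)}\xi(u)$. Then $\|\dot\eta\|\le C\lambda\sqrt K$. Since $\mathcal P|0\rangle=|0\rangle$,

$$\langle\mathcal P\rangle_{\psi(t)}-1=i\lambda\int_0^t\big\langle[(\bar Y+Z)[u-t],\mathcal P]\big\rangle_{\eta(u)}\,du+O(K^{-1/2}),$$

where the coefficients of Y and Z are taken at time u.

Over a time T, η changes by $O(K^{-1/2})$ and the coefficients change by O(1/K). Because $Z=\mathcal O(1)$, we can shift u by an amount in [0,T] and average. This replaces Z by $\bar Z$ with an error $O(K^{-1/2})$.

The integral now contains $[\bar W[u-t],\mathcal P]$, and its contribution vanishes as λ → 0 by Lemma 1. Letting K → ∞ afterwards shows that $\langle\mathcal P\rangle\to1$, uniformly in t and in both sectors.

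Finally, return to the full spin state ψ(t). It arises from a product state by local evolution for a total time 2t. For large ℓ, the Lieb–Robinson bound gives $\langle\mathcal P\rangle=\langle\sigma^x_0\rangle^2+o(1)$. Continuity in t fixes the sign, so $\langle\sigma^x_j\rangle\to1$ for every j.

Every finite block of ψ(t) therefore tends to the x-polarized state. For a local observable A, the operator $U^\dagger AU$ is quasilocal uniformly in λ. Its expectation tends to the mean-field value, which proves Theorem 1. ∎

## Appendix B: Solution of the self-consistent model

### 1. Determinant for the contrast

On one Majorana chain, put $\Psi_n=(-ia_{2n+1},b_{2n})^T$. Let s(ζ,t) be the symbol of the block Toeplitz matrix $\delta_{nm}-\langle\Psi_n\Psi_m^\dagger\rangle$. The Heisenberg equations give

$$s=Rs_0R^{-1},\qquad \dot R=-ihR,\qquad h=\frac12\begin{pmatrix}0&J_x+J_y/\zeta\\J_x+J_y\zeta&0\end{pmatrix},$$

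with R(0) = 1. The matrix R is unitary on |ζ| = 1.

Let $P_+$ project onto $\mathcal H_+$, and let $P_-=1-P_+$. For a symbol a, write $\mathsf T(a)=P_+aP_+$ and $\Gamma(a)=P_-aP_+$. Without an argument, these refer to s.

The operator $\sigma^x_0\sigma^x_{2n}$ is a product of n bonds from each Majorana chain. By Wick's theorem its expectation is a squared Pfaffian, namely $|\det\mathsf T_n|$, where $\mathsf T_n$ is the truncation to n blocks.

Widom's theorem [11] applies to a smooth invertible symbol a whose determinant has zero winding. It states that $\det\mathsf T_n(a)/\mathcal G^n\to\det[\mathsf T(a)\mathsf T(a^{-1})]$, where $\mathcal G$ is the geometric mean of det a. Here s² = 1 and det s = −1, so clustering gives

$$c_{\rm MF}^2=\det\mathsf T^2=\det(1-\Gamma^\dagger\Gamma)=\prod_j\nu_j^2.\tag{B1}$$

The numbers $\nu_1\le\nu_2\le\dots\le1$ are the singular values of $\mathsf T$. The spectrum of $\mathsf T$ is symmetric about zero, because in the Majorana basis it is i times a real antisymmetric matrix.

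### 2. Lax pair

The construction follows the Lax method for BCS dynamics [12] and the linearization of integrable flows on subspaces [13]. Write

$$s_{21}=\sum_nA_n\zeta^n,\qquad s_{12}(\zeta)=s_{21}(1/\zeta),\qquad s_{11}=-s_{22}=-i\sum_nG_n\zeta^n,$$

with $G_{-n}=-G_n$, $A_0=x$ and $A_1=y$. The equations of motion are

$$\dot A_n=-J_xG_n-J_yG_{n-1},\qquad 2\dot G_n=J_x(A_n-A_{-n})+J_y(A_{n+1}-A_{1-n}).$$

Let $s^>$ contain the positive powers of ζ in s, together with the constant term of $s_{12}$. Summing these equations and using $J_xx-J_yy=g(x-y)$ gives

$$\dot s^>+i[h,s^>]=-\frac{ig}{2}(x-y)\operatorname{diag}(1,-1).$$

Since $J_x-J_y=\Delta(x-y)$, the matrix

$$\mathcal L=\frac g2\begin{pmatrix}0&1/\zeta\\1&0\end{pmatrix}+\frac\Delta2(1-1/\zeta)\,s^>$$

obeys $\dot{\mathcal L}=-i[h,\mathcal L]$. Its initial value is $\mathcal L_0$, so $\mathcal L=R\mathcal L_0R^{-1}$.

The only negative power of ζ in $\mathcal L$ is $J_y/(2\zeta)$ in the upper right entry, exactly as in h. The matrix $Re^{it\mathcal L_0}$ is generated by $i(\mathcal L-h)$, so it and its inverse are analytic in the disk. Therefore

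$$R^{-1}\mathcal H_+=e^{it\mathcal L_0}\mathcal H_+.$$

Thus $\mathsf T$ is unitarily equivalent to the compression in Theorem 2. The sign of $c_{\rm MF}$ follows from continuity and Eq. (C4) below, or from Eq. (3) if g = 0.

## Appendix C: Long-time decay

By scaling and evenness in t, take g = 1. For r = 1 the state is stationary, so assume r ≠ 1. Constants may now depend on r, and ‖·‖₂ denotes the Hilbert–Schmidt norm.

Put $\beta=r+(1-r)/\zeta$ and ρ = |β|. Define

$$\begin{aligned}r\ge\tfrac12:&\quad f=\Big(1+\frac{1-r}{r}\zeta\Big)^{1/2},&&\omega=\rho/\sqrt r,\\ r<\tfrac12:&\quad f=(1+\zeta)\Big(1+\frac{r}{1-r}\zeta\Big)^{-1/2},&&\omega=2\sqrt{1-r}\,\cos\frac p2.\end{aligned}\tag{C1}$$

The function f is bounded and analytic in the disk, with f(0) = 1. On the circle, $f^2\beta=\omega^2$, so $f\mathcal L_0$ has the real eigenvalues ±ω/2.

Set $E=e^{itf\mathcal L_0}$. Since $(f-1)\mathcal L_0$ is analytic, so are $\Theta=RE$ and $\Theta^{-1}$. On the circle their norms are at most $1+\max\{\rho^{1/2},\rho^{-1/2}\}$. Hence $(1+\zeta)\Theta^{\pm1}$ is bounded uniformly in t, even at r = 1/2.

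The eigenvectors of $\mathcal L_0$ are $(\pm\sqrt\beta,1)$. The normalized expectations of $s_0$ in them are ±cos θ, where

$$\cos^2\theta=\frac{2(\rho+\operatorname{Re}\beta)}{(1+\rho)^2}=\frac{\rho+2r-1}{r(1+\rho)}.\tag{C2}$$

The last form is understood by continuity at r = 0.

### 1. Distribution of singular values

We show that, for every integer n ≥ 1,

$$\lim_{t\to\infty}\frac1t\operatorname{tr}(\Gamma^\dagger\Gamma)^n=\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,|\omega'|\sin^{2n}\theta.\tag{C3}$$

On each open half circle between p = 0 and p = π, choose φ = ±ω/2 with φ′ < 0. Let e be the corresponding unit eigenvector. In the orthonormal basis $(e,e^\perp)$,

$$E=\hat E\begin{pmatrix}1&k(p)(1-e^{-2it\varphi})\\0&1\end{pmatrix},\qquad \hat E=\operatorname{diag}(e^{it\varphi},e^{-it\varphi}),$$

with k smooth and independent of t.

Let χ be any smooth function vanishing near 0 and π. Integration by parts shows that $\|\Gamma(\chi e^{-2it\varphi})\|_2$ decreases faster than any power of t.

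The unitary matrix $V=R\hat E$ satisfies $V=\Theta E^{-1}\hat E$ and $V^\dagger=\hat E^{-1}E\Theta^{-1}$. The bounded analytic factors $(1+\zeta)\Theta^{\pm1}$ can be taken outside Γ. Hence $\|[P_+,\chi V]\|_2=O(1)$ for every such χ.

Now $s=V\hat E^\dagger s_0\hat EV^\dagger$. Only one entry of the middle matrix oscillates with negative frequency. It is $v\,e^{2it\varphi}$, where $|v|^2=\sin^2\theta$. Insert a second cutoff equal to one on the support of χ, and commute the outer factors through $P_\pm$. Up to O(1) in Hilbert–Schmidt norm,

$$\Gamma(\chi s)=(Ve^\perp)\,\Gamma_{\chi v}\,(Ve)^\dagger,\qquad \Gamma_a:=\Gamma(ae^{2it\varphi}).$$

The factors Ve and $Ve^\perp$ are isometries.

For smooth scalar amplitudes vanishing near 0 and π, the operator $\Gamma_b^\dagger$ equals $[\bar be^{-2it\varphi},P_-]$ up to a negligible error. Smooth functions have Hilbert–Schmidt commutators with $P_-$. These facts and Parseval's identity give

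$$\|\Gamma_a\Gamma_b^\dagger\Gamma_c-\Gamma_{a\bar bc}\|_2=O(1),\qquad \operatorname{tr}\Gamma_a^\dagger\Gamma_b=t\int\frac{dp}{2\pi}|\omega'|\,\bar ab+O(1).$$

This proves the analogue of Eq. (C3) for χs, with sin θ replaced by χ sin θ.

To remove the cutoff, take 0 ≤ χ ≤ 1 with χ = 1 outside a set of measure ε. We have $\|\partial_ps\|\le Ct$ and $\|\Gamma(a)\|_2^2\le\|a\|_{L^2}\|\partial_pa\|_{L^2}$. Therefore

$$\|\Gamma\|_2^2\le Ct,\qquad \|\Gamma((1-\chi)s)\|_2^2\le C\varepsilon t+O(1).$$

Letting ε → 0 after t → ∞ proves Eq. (C3).

### 2. Small singular values

Moments alone do not control the determinant. We also prove that, for some $c_0>0$,

$$\nu_j\ge\min\Big\{\frac1{\sqrt2},\ \frac{c_0\,j}{1+t}\Big\}.\tag{C4}$$

The idea is to subtract from s a symbol with one pole, as in Ref. [14]. The Lax matrix supplies such a symbol at all times.

Take b = 1 for r ≥ 1/2 and b = f for r < 1/2. Both z = b and z = bβ satisfy

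$$\operatorname{Re}z\ge c_1(|z|^2+|1+\zeta|^2)$$

on the circle, for some $c_1>0$. For r ≥ 1/2, this follows from Re β ≥ (1+cos p)/2 and ρ² ≤ 2r Re β. For r < 1/2, we have $f\beta=\rho\bar f$ and $\operatorname{Re}f=\omega\operatorname{Re}\sqrt\beta/\rho$. The functions ω and $\operatorname{Re}\sqrt\beta$ are positive on (−π,π) and vanish linearly at its ends, while ρ stays positive.

For a small fixed ε, unitarity of R then gives the pointwise bound

$$\|s-2\varepsilon b\mathcal L\|^2=\max\{|1-\varepsilon b|^2,|1-\varepsilon b\beta|^2\}\le1-c_2|1+\zeta|^2,$$

with $c_2>0$. If $u\in\mathcal H_+$ has $u_2(0)=0$, then $b\mathcal Lu\in\mathcal H_+$. On this subspace of codimension one,

$$\|\mathsf Tu\|^2=\|u\|^2-\|P_-(s-2\varepsilon b\mathcal L)u\|^2\ge c_2\|(1+\zeta)u\|^2.\tag{C5}$$

The symbol s is analytic for ζ ≠ 0, with norm at most $e^{Ct}$ on |ζ| = 1/e. Thus Γ has norm at most $e^{-n_0/2}$ on modes $n\ge n_0=\lceil C'(1+t)\rceil$, for large C′.

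Suppose $\nu_j^2\le1/2$. Any vector u in the span of the first j singular vectors equals $\Gamma^\dagger\Gamma u'$ with ‖u′‖ ≤ 2‖u‖. Its part beyond $n_0$ is therefore at most $2e^{-n_0/2}\|u\|$.

On the first $n_0$ modes, the form $\|(1+\zeta)u\|^2$ has eigenvalues $4\sin^2[m\pi/(2n_0+2)]$, $m=1,\dots,n_0$, each twice. The min-max principle and Eq. (C5) prove Eq. (C4) for j ≥ 2.

If $\nu_1>0$, the symmetry of the spectrum gives $\nu_1=\nu_2$. So $\nu_1$ is either zero or bounded below like $\nu_2$. It is continuous and starts at one, so it never vanishes. This completes Eq. (C4).

### 3. Decay rate

By Eq. (C4), singular values below ε contribute at most $C(1+t)\,\varepsilon\ln(1/\varepsilon)$ to $-\ln c_{\rm MF}$. We can therefore truncate the logarithm in Eq. (B1), approximate it by polynomials, and apply Eq. (C3). Removing the truncation gives

$$\gamma=-\int_0^\pi\frac{dp}{2\pi}\,|\omega'|\ln\cos^2\theta.$$

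This has the form found for free Ising quenches by Calabrese, Essler and Fagotti [15]. Here the interaction determines both ω and θ.

For r ≥ 1/2, changing variables to ρ gives

$$\gamma=\frac1{2\pi\sqrt r}\left|\int_1^{2r-1}\ln\frac{r(1+\rho)}{\rho+2r-1}\,d\rho\right|,$$

which is the second line of Eq. (4).

For 0 < r < 1/2, put μ = 1 − 2r, so that $\omega^2=(\rho^2-\mu^2)/r$. Integration by parts gives

$$\gamma=\frac{1-r}{\pi\sqrt r}\int_\mu^1\Big(1-\frac{1-\mu}{1+\rho}\Big)\frac{d\rho}{\sqrt{\rho^2-\mu^2}}=\frac{1-r}{\pi\sqrt r}\Big(\operatorname{arcosh}\frac1\mu+\kappa\ln\mu\Big).$$

Since arcosh(1/μ) = 2 artanh κ, this is the first line of Eq. (4). It extends to all r < 1/2 by analyticity, because $\cos^2\theta=4(1-r)\cos^2(p/2)/[(1+\rho)(\rho+\mu)]$ there. This proves Theorem 2. ∎

### 4. Small detuning

Let δ = r − 1 be small, and put $D=\operatorname{diag}(\beta^{1/4},\beta^{-1/4})$. Then $E=De^{it\omega s_0/2}D^{-1}$, so

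$$s=\Theta DMD^{-1}\Theta^{-1},\qquad M=e^{-it\omega s_0/2}D^{-1}s_0D\,e^{it\omega s_0/2}.$$

The norms of $\Theta^{\pm1}$ and $D^{\pm1}$ are 1 + O(δ), uniformly in t. The factors $\Theta^{\pm1}$ are analytic, and $\|[P_+,D^{\pm1}]\|_2=O(\delta)$. Since $M=s_0+O(\delta)$, it follows that

$$\|\Gamma\|=O(\delta),\qquad \|\Gamma\|_2=(1+O(\delta))\|\Gamma(M)\|_2+O(\delta).$$

In the eigenbasis of $s_0$, the diagonal of M is independent of t and contributes O(δ) to $\|\Gamma(M)\|_2$. Up to signs, the off-diagonal entries are $we^{\pm it\omega}$, where

$$w=\frac{\beta-1}{2\sqrt\beta},\qquad |w|^2=\frac{\delta^2}{\rho}\sin^2\frac p2,\qquad \omega'=\frac{\delta\sqrt r}{\rho}\sin p.$$

For t ≤ δ⁻², the derivative bound gives $\|\Gamma(M)\|_2^2\le C\delta^2(1+|\delta|t)=o(1)$. For larger t, we repeat the n = 1 calculation of Sec. C1 with |δ|t as the large parameter. It is uniform in δ, because w/δ and (ω−1)/δ converge smoothly as δ → 0. Thus, uniformly in t,

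$$-2\ln c_{\rm MF}=(1+o(1))\,t\int_{-\pi}^{\pi}\frac{dp}{2\pi}|\omega'||w|^2+o(1)=(1+o(1))\frac{|\delta|^3t}{\pi}+o(1).$$

Restoring g proves Theorem 3. ∎
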